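\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
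\newcommand{\fM}{\mathfrak M}\newcommand{\fG}{\mathfrak G}
\newcommand{\bC}{\mathbb C}\newcommand{\bZ}{\mathbb Z}
\newcommand{\p}[1]{{\mathbb P^{#1}}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\sEnd}{\mathcal End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title{The rank of instanton sheaves in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth complex projective $3$--fold, with any ample and globally generated line bundle $\cO_X(h)$, supports $\mu$--stable ordinary $h$--instanton bundles of each even rank $r\ge4$. If it is rationally connected, it also supports unobstructed ones of rank two. On a normal variety of dimension three, the first Chern class is the only obstruction to the existence of ordinary instanton sheaves of rank $r\ge3$, and we construct such a variety with none of rank at most three. Thus the ranks occurring on all varieties of dimension three are exactly the even integers $r\ge4$.
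\end{abstract}

\maketitle

\section{Introduction}
In this paper a {\sl variety} is an integral projective scheme over $\bC$ and a {\sl $3$--fold} is a smooth variety of dimension three. We say that $(X,h)$ is {\sl polarized} if $\cO_X(h)$ is ample and globally generated.

V. Antonelli and G. Casnati introduced in \cite{A--C} a common generalization of Ulrich sheaves and of mathematical instanton bundles. In dimension three and with defect zero, it reads as follows.

\begin{definition}[see {\cite[Definition 1.3]{A--C}}]
\label{dInstanton}
Let $(X,h)$ be a polarized variety of dimension three.

A coherent sheaf $\cE\ne0$ is an ordinary $h$--instanton sheaf with quantum number $k$ if:
\begin{itemize}
\item $h^0(\cE(-th))=h^3(\cE((t-4)h))=0$ for $t\ge1$;
\item $h^1(\cE(-th))=h^2(\cE((t-4)h))=0$ for $t\ge2$;
\item $h^1(\cE(-h))=h^2(\cE(-3h))=k$.
\end{itemize}
A bundle $\cE$ of rank two as above on a $3$--fold is orientable if $c_1(\cE)=K_X+4h$.
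\end{definition}

Their characterization \cite[Theorem 1.4]{A--C} says that it suffices to check the first vanishings for $t=1$ and the second ones for $t=2$. It also says that, if $p\colon X\to\p3$ is finite with $p^*\cO_{\p3}(1)\cong\cO_X(h)$, then $\cE$ is an instanton sheaf exactly when $p_*\cE$ is one. It does not say whether such sheaves exist, or in which ranks.

For $k=0$ one gets Ulrich sheaves. Ulrich bundles need not exist, by work of Anghel and Lopez \cite{An1,Lo}. Moreover, Genc and Lopez \cite{G--L} show that no bound on $k$ works for all $3$--folds. On the positive side, rank two instanton bundles are constructed in \cite[Theorems 1.8 and 1.10]{A--C} on ordinary prime Fano $3$--folds and on scrolls over curves. Other ruled and toric $3$--folds are treated in \cite{A--M,G--J,G--M}. Comaschi and Faenzi \cite{C--F}, with a slightly different definition, settle all ranks on Fano $3$--folds of Picard rank one, apart from the minimal charge in low genus. All these constructions use rational curves on $X$.

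We show that, unlike the quantum number, the rank can be bounded independently of $(X,h)$, and that no rational curves on $X$ are needed.

\begin{theorem}
\label{tMain}
Let $(X,h)$ be a polarized $3$--fold and $r\ge4$ an even integer.

Then $X$ supports $\mu$--stable ordinary $h$--instanton bundles $\cE$ of rank $r$ with $c_1(\cE)=\frac r2(K_X+4h)$. Their quantum numbers include an infinite arithmetic progression of difference $2h^3$.
\end{theorem}

Odd ranks are already impossible on the smooth quadric (see Lemma \ref{lCriterion}). The bundles in Theorem \ref{tMain} have the form $\cA\otimes p^*\cG$, where $\cA$ has rank two. Via the characterization above, this moves the deformation theory to $\p3$, where it is unobstructed. After the preliminary Sections \ref{sPrel} and \ref{sElementary}, we prove in Section \ref{sSpace} the statement needed there. It is an analogue of the semistability criterion of Faltings on curves \cite{Fal}.

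\begin{theorem}
\label{tTensor}
Let $\cW$ be a $\mu$--stable symplectic bundle on $\p3$ which is trivial on the general line, and let $\rho\ge2$.

For each $c\gg0$ there is a bundle $\cG$ of rank $\rho$ with $c_1(\cG)=0$ and $c_2(\cG)=c$ such that $\cG\otimes\cW$ is a $\mu$--stable ordinary instanton bundle.
\end{theorem}

In Section \ref{sThreefold} we construct $\cA$ and deduce Theorem \ref{tMain}. Section \ref{sRC} extends \cite[Theorem 1.8]{A--C}, for large $k$, to all rationally connected $3$--folds and all polarizations.

\begin{theorem}
\label{tRC}
Let $(X,h)$ be a polarized rationally connected $3$--fold, and let $m$ be the greatest common divisor of the degrees of the curves on $X$.

The quantum number of a rank two orientable, ordinary $h$--instanton bundle satisfies
\begin{equation}
\label{Congruence}
k\equiv\chi(\cO_X(-h))-\chi(\cO_X(h))\pmod m.
\end{equation}
Conversely, each $k\gg0$ satisfying \eqref{Congruence} is attained by such a bundle $\cE$ which is $\mu$--stable and has
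$$
h^1(\cE\otimes\cE^\vee)=-\tfrac12K_X(4c_2(\cE)-c_1(\cE)^2)-3,\qquad h^2(\cE\otimes\cE^\vee)=h^3(\cE\otimes\cE^\vee)=0.
$$
\end{theorem}

Definition \ref{dInstanton} allows singular varieties and arbitrary coherent sheaves. In Sections \ref{sNormal} and \ref{sExample} we show that in this generality four is the optimal rank.

\begin{theorem}
\label{tNormal}
Let $(X,h)$ be a polarized normal variety of dimension three and $r\ge3$.

There is an ordinary $h$--instanton sheaf of rank $r$ if and only if some Weil divisor $D$ satisfies $2Dh^2=r(K_X+4h)h^2$. In this case there are torsion--free ones with first Chern class $D$ and arbitrarily large quantum number.
\end{theorem}

\begin{theorem}
\label{tExample}
There is a polarized normal variety $(X,h)$ of dimension three, with isolated singularities, which has no ordinary $h$--instanton sheaf of rank $1$, $2$ or $3$.
\end{theorem}

Direct image from the normalization preserves rank and cohomology, so we obtain the following.

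\begin{corollary}
Let $r\ge1$. Every polarized variety of dimension three supports an ordinary instanton sheaf of rank $r$ if and only if $r$ is even and $r\ge4$.
\end{corollary}

The variety in Theorem \ref{tExample} is singular. We do not know whether every {\sl smooth} polarized $3$--fold supports a rank two ordinary instanton bundle, nor whether the sheaves of odd rank in Theorem \ref{tNormal} can be chosen locally free when $X$ is smooth.

Smoothing an elementary transformation along a rational curve is a known technique: see \cite{B--F,Fae,J--M--T,C--F}. Here we use it also to remove cohomology and obstructions. The bundle $\cA$ is $\delta$--Ulrich in the sense of \cite{K--M--S}. Theorem \ref{tExample} uses the recent local rings without maximal Cohen--Macaulay modules of \cite{OAI} (see also \cite{Ch,An2}), and the surfaces of positive index of \cite{Mi,M--T}.

\section{Notation and first results}
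\label{sPrel}
A sheaf is {\sl acyclic} if all its cohomology groups vanish. On a smooth rational curve, $\tw j$ denotes the twist by the line bundle of degree $j$. We use that tensor products of $\mu$--stable bundles are polystable (see \cite[Theorem 3.2.11]{H--L}), and that a simple polystable bundle is $\mu$--stable.

\begin{lemma}
\label{lCriterion}
Let $(X,h)$ be a polarized normal variety of dimension three.

A coherent sheaf $\cE\ne0$ is an ordinary $h$--instanton sheaf if and only if $\cE(-2h)$ is acyclic, $h^0(\cE(-h))=h^3(\cE(-3h))=0$ and
$$
2c_1(\cE)h^2=\rk(\cE)(K_X+4h)h^2.
$$
In this case $k=-\chi(\cE(-h))$.
\end{lemma}
\begin{proof}
By \cite[Proposition 2.1]{A--C}, the vanishings in the statement are equivalent to those in Definition \ref{dInstanton}. They give $h^1(\cE(-h))=-\chi(\cE(-h))$ and $h^2(\cE(-3h))=\chi(\cE(-3h))$. So the last condition of the definition becomes
$$
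\chi(\cE(-h))-2\chi(\cE(-2h))+\chi(\cE(-3h))=0.
$$
The left--hand side is $\chi(\cE(-h)\vert_C)$ for a general curve section $C$, which lies in the smooth locus. Riemann--Roch on $C$ concludes the proof.
\end{proof}

From now on in this section $Y$ is a $3$--fold. Let $\cG$ be a coherent sheaf with $\Ext^2(\cG,\cG)=0$, and write it as a quotient of $\cO_Y(-nh)^{\oplus N}$ with $n\gg0$. The Quot scheme is smooth at $\cG$ and its tangent space maps onto $\Ext^1(\cG,\cG)$. Thus each $\xi\in\Ext^1(\cG,\cG)$ is the Kodaira--Spencer class of a flat family over a smooth pointed curve. We call a very general fibre a {\sl deformation in the direction $\xi$}.

\begin{lemma}
\label{lDrop}
Let $\cU$ be a vector bundle and $\cG_\xi$ a deformation of $\cG$ in the direction $\xi$.

If $\xi\circ a\ne0$ for some $a\in\Ext^1(\cU,\cG)$, then $\dim\Ext^1(\cU,\cG_\xi)<\dim\Ext^1(\cU,\cG)$.
\end{lemma}
\begin{proof}
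Over the local ring of the curve, with parameter $\varepsilon$, the groups $\Ext^i(\cU,-)$ of the fibres are computed by a minimal complex of free modules. Modulo $\varepsilon^2$ its differential is $\pm\varepsilon$ times composition with $\xi$.
\end{proof}

Let $C\subseteq Y$ be a smooth curve, possibly disconnected, with normal bundle $\cN$. For a vector bundle $\cV$ on $Y$ let
$$
\gamma\colon H^0(C,\cV\otimes\det\cN)\longrightarrow H^2(Y,\cV)
$$
be the transpose of the restriction $H^1(Y,\cV^\vee\otimes\omega_Y)\to H^1(C,\cV^\vee\otimes\omega_Y)$. For $\cQ\in\Pic(C)$ put $\cQ^\dagger:=\cQ^\vee\otimes\det\cN$. If $\cG,\cH$ are vector bundles on $Y$, then $\Ext^{2+i}_Y(\cQ,\cG)\cong H^i(C,\cG\otimes\cQ^\dagger)$. For $s\colon\cH\to\cQ$ and $t\in\Ext^2_Y(\cQ,\cG)$ we have, up to a universal sign,
\begin{equation}
\label{Gysin}
t\circ s=\gamma(s\otimes t)\in H^2(\cH^\vee\otimes\cG).
\end{equation}

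A morphism $f\colon\p1\to Y$ is {\sl free} (resp. {\sl very free}) if $f^*T_Y$ is globally generated (resp. ample). We need the following facts from \cite[II.3 and II.7]{Kol}.
\begin{itemize}
\item The scheme $\Hom(\p1,Y)$ and the evaluation map are smooth along free morphisms.
\item A general deformation of a very free morphism is an embedding and misses any given curve.
\item A morphism from a tree of rational curves which is free on every component can be smoothed. A general fibre of the smoothing is very free if some component is.
\end{itemize}
We call such a general fibre a {\sl gluing} of the components. If a bundle is trivial (resp. has no sections) on each component, the same holds on the tree, hence on a gluing.

An open set $\fM$ of very free morphisms covers an open subset $Y_{\fM}\subseteq Y$. By smooth descent, a section or a subbundle of the pull--back of $\cV$ to $\fM\times\p1$ descends to $Y_\fM$ if its fibre at $(f,u)$ depends only on $f(u)$.

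\begin{lemma}
\label{lRestriction}
Let $\fM$ be an open set of very free morphisms which contains the gluings of any two of its members that meet. Assume that each prime divisor of $Y$ meets a member of $\fM$. Let $\cV$ be a vector bundle with $h^0(f^*\cV)=0$ for all $f\in\fM$.

If $0\ne\eta\in H^1(\cV)$, then $f^*\eta\ne0$ on a non--empty open subset of $\fM$.
\end{lemma}
\begin{proof}
Let $0\to\cV\to\cV_\eta\to\cO_Y\to0$ have class $\eta$. Then $f^*\eta\ne0$ means $h^0(f^*\cV_\eta)=0$, which is an open condition. Suppose it fails for all $f\in\fM$. Then $1$ has a unique lift $\sigma_f\in H^0(f^*\cV_\eta)$, depending algebraically on $f$.

Let $f_1(u_1)=f_2(u_2)$. Since $\cV_\eta$ has a section on a gluing, by semicontinuity it has one on the tree formed by $f_1$ and $f_2$. Hence $\sigma_{f_1}(u_1)=\sigma_{f_2}(u_2)$. So the $\sigma_f$ descend to a splitting on $Y_\fM$. The complement of $Y_\fM$ contains no divisor, so the splitting extends and $\eta=0$.
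\end{proof}

\section{Elementary transformations along rational curves}
\label{sElementary}
Let $\cG$ be a bundle of rank $\rho\ge2$ on a $3$--fold $Y$, and let $C\subseteq Y$ be a disjoint union of smooth rational curves with $\cN$ globally generated. For $\cQ\in\Pic(C)$ and a surjection $s\colon\cG\to\cQ$, consider
\begin{equation}
\label{seqET}
0\longrightarrow\cG'\stackrel{\iota}\longrightarrow\cG\stackrel{s}\longrightarrow\cQ\longrightarrow0.
\end{equation}
Let $\delta\in\Ext^1(\cQ,\cG')$ be its class and $\cK:=\ker(\cG\vert_C\to\cQ)$. Define
\begin{align*}
\varphi&\colon H^0(\cK\otimes\cQ^\dagger)\to\Ext^2(\cG,\cG),&\varphi(t)&:=t\circ s,\\
\tau&\colon\Ext^1(\cG',\cG')\to\Ext^2(\cQ,\cG)=H^0(\cG\otimes\cQ^\dagger),&\tau(\xi)&:=\iota\circ\xi\circ\delta.
\end{align*}

\begin{proposition}
\label{pSmoothing}
Assume that $h^1(\cG^\vee\otimes\cQ)=h^1(\cK\otimes\cQ^\dagger)=0$ and that $\varphi$ is surjective. Then the following assertions hold.
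\begin{enumerate}
\item $\Ext^2(\cG',\cG')=0$ and the image of $\tau$ is $\ker(\varphi)$.
\item If $\tau(\xi)$ vanishes nowhere on $C$, the deformations of $\cG'$ in the direction $\xi$ are locally free.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $h^1(\cN)=h^1(\det\cN)=0$. Hence $\Ext^2(\cQ,\cQ)=H^0(\cQ\otimes\cQ^\dagger)$ and $\Ext^3(\cQ,\cG)=H^1(\cG\otimes\cQ^\dagger)=0$. Applying $\Hom(-,\cQ)$ to \eqref{seqET} shows that $\delta$ induces $\Ext^1(\cG',\cQ)\cong H^0(\cQ\otimes\cQ^\dagger)$.

Applying $\Hom(-,\cG)$ and using the surjectivity of $\varphi$, we get $\Ext^2(\cG',\cG)=0$. We also get that $\delta$ maps $\Ext^1(\cG',\cG)$ onto
$$
Z:=\ker\big(H^0(\cG\otimes\cQ^\dagger)\to\Ext^2(\cG,\cG)\big).
$$
The map $H^0(\cG\otimes\cQ^\dagger)\to H^0(\cQ\otimes\cQ^\dagger)$ is onto, with kernel $H^0(\cK\otimes\cQ^\dagger)$. Since $\varphi$ is onto, its restriction to $Z$ is still onto, with kernel $\ker(\varphi)$. Assertion (1) now follows from the exact sequence
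$$
\Ext^1(\cG',\cG')\to\Ext^1(\cG',\cG)\to\Ext^1(\cG',\cQ)\to\Ext^2(\cG',\cG')\to0.
$$

Near a point of $C=\{x=y=0\}$ we have $\cG'\cong\cI_C\oplus\cO^{\oplus\rho-1}$, the cokernel of the column $(x,y,0,\dots,0)$. A flat family with parameter $\varepsilon$ is the cokernel of a column $(x+\varepsilon x',y+\varepsilon y',\varepsilon t_1,\dots,\varepsilon t_{\rho-1})$. Up to sign, the $t_i$ restrict on $C$ to the components of $\tau(\xi)$. If one of them is a unit, the fibres with $\varepsilon\ne0$ are locally free near that point. Assertion (2) follows because $Y$ is proper.
\end{proof}

\section{Tensor products on the projective space}
\label{sSpace}
Fix $\cW$ and $\rho$ as in Theorem \ref{tTensor}. We identify $\cW$ with $\cW^\vee$ and put $\cU:=\cW(2)$, so that $\Ext^i(\cU,\cG)=H^i(\cG\otimes\cW(-2))$.

Let $\fG$ be the set of $\mu$--stable bundles $\cG$ of rank $\rho$ which are trivial on the general line and satisfy $\Ext^2(\cG,\cG)=0$ and $\chi(\cG\otimes\cW(-2))=0$. For $\cG\in\fG$ the bundle $\cG\otimes\cW(-2)$ has $h^0=h^3=0$, hence $h^1=h^2$. We denote this number by $e(\cG)$.

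The set $\fG$ contains $S^{\rho-1}N$, where $N$ is a null--correlation bundle. Indeed $\sEnd(S^{\rho-1}N)\cong\bigoplus_{j<\rho}S^{2j}N$, and the Bott theorem for $\mathrm{Sp}_4$ gives $h^0(S^jN)=h^2(S^jN)=0$ for $j>0$. The Euler characteristic vanishes by Serre duality.

\begin{construction}
\label{conSpace}
Let $\cG\in\fG$, and let $C$ be a smooth rational curve of degree $n$ on which $\cG$ and $\cW$ are trivial. Put $\cQ:=\cO_C\tw{2n-1}$. Since $\det\cN$ has degree $4n-2$, we can fix an isomorphism $\cQ^\dagger\cong\cQ$. Moreover $\cU^\vee\otimes\cQ\cong\cW\vert_C\tw{-1}$ is acyclic.

Let $s\colon\cG\to\cQ$ be surjective. Contraction with $s$ maps $\wedge^2\cG\vert_C$ onto $\cK\otimes\cQ$. So the latter is globally generated, and it is trivial if $\rho=2$. Thus its general section vanishes nowhere, Proposition \ref{pSmoothing} applies, and $\tau$ maps onto $H^0(\cK\otimes\cQ)$.

The sheaf $\cG'$ is $\mu$--stable and $\Ext^i(\cU,\cG')\cong\Ext^i(\cU,\cG)$ for all $i$. Hence, for general $\xi$, a deformation $\cG'_\xi$ in the direction $\xi$ satisfies
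$$
\cG'_\xi\in\fG,\qquad e(\cG'_\xi)\le e(\cG),\qquad c_2(\cG'_\xi)=c_2(\cG)+n.
$$
\end{construction}

If $\cW$ is trivial on $C$, the restriction of $a\in H^1(\cG\otimes\cW(-2))$ lies in
$$
H^0(\cW\vert_C)\otimes H^1(\cG(-2)\vert_C).
$$
Let $L_C(a)\subseteq H^0(\cW\vert_C)$ be the smallest subspace $L$ with $a\vert_C\in L\otimes H^1(\cG(-2)\vert_C)$. We use the same notation for morphisms from $\p1$ or from a tree, and for $\cG^\vee$ in place of $\cG$.

\begin{lemma}
\label{lFull}
Let $\cG\in\fG$, $0\ne a\in H^1(\cG\otimes\cW(-2))$ and $0\ne b\in H^1(\cG^\vee\otimes\cW(-2))$.

There is a smooth rational curve $C$ on which $\cG$ and $\cW$ are trivial and such that $L_C(a)=L_C(b)=H^0(\cW\vert_C)$.
\end{lemma}
\begin{proof}
Let $\fM$ be the set of non--constant $f\colon\p1\to\p3$ with $f^*\cG$ and $f^*\cW$ trivial. The number $\dim L_f(a)$ is the rank of a tensor, so it is lower semicontinuous, also in smoothings of trees. Let $j$ be its maximum on $\fM$, attained on the open set $\fM_a$. Lemma \ref{lRestriction} gives $j>0$.

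Let $f_1,f_2\in\fM_a$ meet at $y$ and let $T$ be the resulting tree. Inside the fibre $\cW_y$, the space $L_T(a)$ contains $L_{f_1}(a)$ and $L_{f_2}(a)$. It has dimension at most $j$, as one sees from a gluing. So $L_{f_1}(a)=L_{f_2}(a)$ in $\cW_y$. Therefore these spaces descend to a subbundle of $\cW$ of rank $j$ on the open set covered by $\fM_a$, which is trivial on the members of $\fM_a$. This open set contains a complete curve, so its complement contains no divisor. Thus the subbundle extends to a subsheaf of degree $0$, and stability forces $j=\rk(\cW)$.

The same holds for $b$. Glue members of $\fM_a$ and $\fM_b$ through a common point and deform the result to an embedding.
\end{proof}

\begin{proposition}
\label{pVanishing}
There is $\cG\in\fG$ with $e(\cG)=0$.
\end{proposition}
\begin{proof}
Choose $\cG\in\fG$ with $e(\cG)$ minimal and suppose $e(\cG)>0$. Take $a\ne0$ in $\Ext^1(\cU,\cG)$, and $b\ne0$ in $H^1(\cG^\vee\otimes\cW(-2))=\Ext^2(\cU,\cG)^\vee$. If $\rho=2$, we identify $\cG$ with $\cG^\vee$ by the symplectic form and take $b=a$. Let $C$ be as in Lemma \ref{lFull} and $\cQ$ as in Construction \ref{conSpace}.

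Let $0\to\cG\to\cG_a\to\cU\to0$ have class $a$. By minimality and Lemma \ref{lDrop}, $\xi\circ a=0$ for all $\xi\in\Ext^1(\cG,\cG)$. Hence
\begin{equation}
\label{Injective}
\Ext^2(\cU,\cG)\subseteq\Ext^2(\cG_a,\cG).
\end{equation}
Since $\cU^\vee\otimes\cQ$ is acyclic, each $s\colon\cG\to\cQ$ extends uniquely to $s_a\colon\cG_a\to\cQ$. We get a bilinear map
$$
\Phi\colon H^0(\cG^\vee\otimes\cQ)\times H^0(\cG\otimes\cQ)\to\Ext^2(\cG_a,\cG),\qquad\Phi(s,t):=t\circ s_a.
$$

{\it Step 1: if $s$ is surjective and $s(t)=0$ in $H^0(\cQ^2)$, then $\Phi(s,t)=0$.}
The sheaf $\cG'_a:=\ker(s_a)$ is an extension of $\cU$ by $\cG'$, with some class $a'$. By minimality, Construction \ref{conSpace} and Lemma \ref{lDrop}, $\xi\circ a'=0$ for general, hence for all, $\xi\in\Ext^1(\cG',\cG')$. Write $t=\tau(\xi)$. Then $\xi$ is the restriction of some $\xi_a\in\Ext^1(\cG'_a,\cG')$. The class $\delta_a$ of $0\to\cG'_a\to\cG_a\to\cQ\to0$ is the image of $\delta$ under $\cG'\subseteq\cG'_a$. So $t=\iota\circ\xi_a\circ\delta_a$. As $\delta_a\circ s_a=0$, we obtain $t\circ s_a=0$.

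{\it Step 2: a formula.}
Put $\cP:=\cO_C\tw{2n-2}$ and $\Lambda:=H^0(\cW\vert_C)$, with symplectic form $\omega$. Let $z_0,z_1$ be a basis of $H^0(\cO_C\tw1)$. The Euler sequence
$$
0\longrightarrow\cP\xrightarrow{(z_0,z_1)}\cQ^{\oplus2}\xrightarrow{(z_1,-z_0)}\cO_C\tw{2n}\longrightarrow0
$$
identifies $\Lambda=\Hom(\cU,\cO_C\tw{2n})$ with $\Ext^1(\cU,\cP)=H^1(\cW\vert_C\tw{-2})$. Contraction with $a$ and $b$ gives maps
$$
\alpha\colon H^0(\cG^\vee\otimes\cP)\to\Lambda,\qquad\beta\colon H^0(\cG\otimes\cP)\to\Lambda.
$$
By Serre duality on $C$ their images are $L_C(a)$ and $L_C(b)$, so both are surjective.

For $x\in H^0(\cG^\vee\otimes\cP)$, the morphism $z_1(z_0x)_a-z_0(z_1x)_a\colon\cG_a\to\cO_C\tw{2n}$ vanishes on $\cG$. The induced element of $\Lambda$ is $\pm\alpha(x)$, by the definition of the connecting map. For $y\in H^0(\cG\otimes\cP)$, equality \eqref{Gysin} and inclusion \eqref{Injective} then give
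$$
\Psi(x,y):=\Phi(z_0x,z_1y)-\Phi(z_1x,z_0y)=\pm\gamma(\alpha(x)\otimes y)\in\Ext^2(\cU,\cG).
$$
Since $\gamma$ is the transpose of restriction, there is a constant $\kappa\ne0$ with
\begin{equation}
\label{Pairing}
b(\Psi(x,y))=\kappa\,\omega(\alpha(x),\beta(y)).
\end{equation}

{\it Step 3: the case $\rho=2$.}
Here $s(s)=0$ for all $s$, and the general $s$ is surjective. By Step 1, $\Phi(s,s)=0$ for all $s$, so $\Phi$ is skew--symmetric. Hence $\Psi$ is symmetric. On the other hand $\beta=\pm\alpha$, so the right--hand side of \eqref{Pairing} is skew--symmetric. It is therefore zero, which contradicts the surjectivity of $\alpha$.

{\it Step 4: the case $\rho\ge3$.}
Let $g_1,\dots,g_\rho$ be a basis of $H^0(\cG\vert_C)$, with dual basis $g_i^*$. For $u,v\in H^0(\cQ)$ put $\Phi_{ij}(u,v):=\Phi(ug_i^*,vg_j)$. A general $s=\sum_{i\ne j}u_ig_i^*$ is surjective and kills $vg_j$. Hence $\Phi_{ij}=0$ for $i\ne j$.

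Let $uv=u'v'$ with $u\ne0$, let $i,j,l$ be distinct, and let $w\in H^0(\cQ)$ have no common zero with $u$. Step 1 applied to
$$
s=ug_i^*+u'g_j^*+wg_l^*,\qquad t=vg_i-v'g_j
$$
gives $\Phi_{ii}(u,v)=\Phi_{jj}(u',v')$. Taking $(u',v')=(u,v)$ shows that $\Phi_{ii}=\Phi_{jj}$. Hence $\Phi_{ii}(u,v)$ depends only on $uv$. It follows that $\Psi=0$, which contradicts \eqref{Pairing} and the surjectivity of $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tTensor}]
By Proposition \ref{pVanishing} and Construction \ref{conSpace} along general lines, for each $c\gg0$ there is $\cG\in\fG$ with $c_2(\cG)=c$ and $e(\cG)=0$. By semicontinuity $e(g^*\cG)=0$ for general $g\in\mathrm{PGL}_4$. The bundle $g^*\cG\otimes\cW$ is trivial on the general line, so it is an instanton bundle by Lemma \ref{lCriterion}.

It is polystable, so it remains to show that it is simple. Write $\sEnd(\cG)=\cO\oplus\bigoplus_j\cG_j$, where the $\cG_j$ are non--trivial and $\mu$--stable of degree $0$. By \cite[Theorem I.3.2.1]{O--S--S}, each $\cG_j$ is non--trivial on some line $\ell_j$. For general $g$, the bundle $\cW$ is trivial on all the lines $g^{-1}(\ell_j)$. So no $g^*\cG_j$ is a summand of the polystable bundle $\sEnd(\cW)$. Hence $\Hom(g^*\sEnd(\cG),\sEnd(\cW))=\bC$, as required.
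\end{proof}

\section{Instanton bundles on arbitrary $3$--folds}
\label{sThreefold}
In this section $(X,h)$ is a polarized $3$--fold and $p\colon X\to\p3$ is finite with $p^*\cO_{\p3}(1)\cong\cO_X(h)$.

\begin{lemma}
\label{lExtension}
Let $C\subseteq X$ be a nodal curve, $\cL\in\Pic(X)$, and $\cB$ a rank two bundle on $C$ with $\det\cB\cong\cL\vert_C$.

There is a rank two bundle $\cA$ on $X$ with $\det\cA\cong\cL$ and $\cA\vert_C\cong\cB$.
\end{lemma}
\begin{proof}
For $n\gg0$ the line bundles $\cM_1:=\cO_X(nh)$ and $\cM_2:=\cL(nh)$ are very ample, and $\cB(nh)$ has a nowhere vanishing section. So $\cB(nh)$ is an extension of $\cM\vert_C$ by $\cO_C$, where $\cM:=\cM_1\otimes\cM_2$. Let $\eta\in H^1(\cM^\vee\vert_C)$ be its class.

General sections $f_i\in H^0(\cM_i)$ cut out a smooth curve $Z$ disjoint from $C$. Let $\eta_Z\in\Ext^1(\cI_Z\otimes\cM,\cO_X)$ be the class of the Koszul complex. The pairing of $\eta_Z\vert_C$ with $0\ne\phi\in H^0(\omega_C\otimes\cM)$ is, up to sign,
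$$
\sum_{x\in C,\ f_1(x)=0}\mathrm{Res}_x\frac{\phi}{f_1f_2}.
$$
For fixed general $f_1$ this has the form $\sum c_x/f_2(x)$, with some $c_x\ne0$. The linear forms $f_2\mapsto f_2(x)$ are pairwise non--proportional, so the sum is non--zero for general $f_2$.

We can therefore choose, one at a time, pairwise disjoint curves $Z_i$ such that the classes $\eta_{Z_i}\vert_C$ span $H^1(\cM^\vee\vert_C)$. Write $\eta=\sum t_i\eta_{Z_i}\vert_C$ and discard the $Z_i$ with $t_i=0$. Put $Z:=\bigcup Z_i$. The image of $\sum t_i\eta_{Z_i}$ in $\Ext^1(\cI_Z\otimes\cM,\cO_X)$ generates the local Ext sheaf along $Z$. So the corresponding extension is locally free. Its twist by $\cO_X(-nh)$ is the required bundle.
\end{proof}

\begin{proposition}
\label{pSeed}
There is a rank two bundle $\cA$ on $X$ with $\det\cA\cong\omega_X(4h)$ such that $\cW:=p_*\cA$ is symplectic, $\mu$--stable and trivial on the general line.
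\end{proposition}
\begin{proof}
Since $\omega_X(4h)\cong\omega_{X/\p3}$, duality for $p$ makes $p_*\cA$ symplectic for every $\cA$ with this determinant.

Let $\Gamma\subseteq\p3$ be a smooth rational curve whose preimage $\widetilde\Gamma$ is smooth. Choose an acyclic line bundle $\cM$ on $\widetilde\Gamma$ and put
$$
\cB_\Gamma:=\big(\cM\oplus(\omega_{\widetilde\Gamma}\otimes\cM^\vee)\big)\otimes p^*\cO_\Gamma\tw1.
$$
Then $\det\cB_\Gamma\cong\omega_X(4h)\vert_{\widetilde\Gamma}$. Moreover $p_*\cB_\Gamma$ is trivial, because $(p_*\cB_\Gamma)\tw{-1}$ is acyclic.

Fix a general line $\ell$, so that $\widetilde\ell$ is smooth and irreducible, and put $\Lambda:=H^0(\cB_\ell)$. Let $\Gamma$ be a general conic meeting $\ell$ in two points $u,v$. Then $\widetilde\Gamma$ is smooth by the Kleiman transversality theorem, and $p$ is \'etale over $u$ and $v$. Glue $\cB_\ell$ and $\cB_\Gamma$ over these points, compatibly with the determinants. The direct image is trivial on $\ell$ and on $\Gamma$. Transport from $u$ to $v$ along $\Gamma$, and back along $\ell$, gives $\theta\in\mathrm{GL}(\Lambda)$.

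Evaluation identifies $\Lambda$ with $\bigoplus_{p(x)=v}(\cB_\ell)_x$. By changing the gluing over $v$ we can replace $\theta$ by $g\theta$, for any $g\in\prod_{p(x)=v}\mathrm{SL}((\cB_\ell)_x)$.

Fix a subspace $0\ne\Lambda'\subsetneq\Lambda$. If it is invariant under all the $g\theta$, it is invariant under all the $g$, so it is a sum of some of the $(\cB_\ell)_x$. Then every section in $\Lambda'$ vanishes at some point over $v$. This is false for general $v$. Thus any given $\Lambda'$ is moved by $\theta$, for a suitable general conic and gluing.

By Noetherian induction on the Grassmannians of $\Lambda$, we find pairwise disjoint conics $\Gamma_1,\dots,\Gamma_N$ and gluings such that $\theta_1,\dots,\theta_N$ have no common invariant subspace $0\ne\Lambda'\subsetneq\Lambda$. Let $\cA$ extend the resulting bundle on $p^{-1}(\ell\cup\bigcup\Gamma_i)$, by Lemma \ref{lExtension}. Then $\cW$ is trivial on $\ell$ and on each $\Gamma_i$.

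A subsheaf of $\cW$ of rank $0<j<\rk(\cW)$ and non--negative degree would give a non--zero section $\sigma$ of $\wedge^j\cW$, decomposable at every point. If $\sigma$ vanished at $y\in\ell$, it would vanish on all lines through $y$ on which $\cW$ is trivial, hence everywhere. So $\sigma\vert_\ell$ defines a subspace $\Lambda'\subseteq\Lambda$ of dimension $j$. As $\sigma$ is also constant on each $\Gamma_i$, this subspace is invariant under all the $\theta_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Take $\cA$ and $\cW$ as in Proposition \ref{pSeed}, and $\cG$ as in Theorem \ref{tTensor} with $\rho=r/2$. The bundle $\cE:=\cA\otimes p^*\cG$ has rank $r$ and $c_1(\cE)=\rho(K_X+4h)$. Since $p_*\cE\cong\cW\otimes\cG$, it is an ordinary instanton bundle by \cite[Theorem 1.4]{A--C}. Its quantum number is
$$
c_2(\cW\otimes\cG)=\rho\,c_2(\cW)+2h^3c_2(\cG).
$$
For a non--zero subsheaf $\cF\subseteq\cE$, Riemann--Roch gives $\mu(p_*\cF)=(\mu_h(\cF)-\mu_h(\cE))/h^3$. So the $\mu$--stability of $p_*\cE$ implies that of $\cE$.
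\end{proof}

\section{Rank two instanton bundles on rationally connected $3$--folds}
\label{sRC}
In this section $(X,h)$ is a polarized rationally connected $3$--fold. Thus $h^i(\cO_X)=0$ for $i>0$, and $\Pic(X)$ is discrete and countable. There is a very free curve through any two points (see \cite[IV.3.9]{Kol}).

Let $\cF$ be a rank two bundle. We say that $f\colon\p1\to X$ is {\sl negative for $\cF$} if it is very free and $h^0(f^*\cF)=0$. We say that $\cF$ is {\sl admissible} if it is acyclic, $\det\cF\cong\omega_X$, and some curve is negative for it.

\begin{lemma}
\label{lStart}
Admissible bundles exist.
\end{lemma}
\begin{proof}
Compose a very free morphism with a covering of $\p1$ of large degree by an elliptic curve. By \cite[II.1.8]{Kol} the result deforms to an embedding, so $X$ contains a smooth elliptic curve $Z$. Since $\det\cN_{Z\vert X}\cong\omega_X^{-1}\vert_Z$ and $h^2(\omega_X)=0$, the Serre correspondence (see \cite{Ar}) gives a bundle
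$$
0\longrightarrow\omega_X\longrightarrow\cF\longrightarrow\cI_Z\longrightarrow0.
$$
We have $h^0(\cF)=h^1(\cF)=0$, so $\cF$ is acyclic by Serre duality.

Take a very free $f$ with $f(0)\in Z$, and deform it generally keeping $f(0)$ fixed. Then it meets $Z$ only at $0$ (see \cite[II.3.7]{Kol}) and is not tangent to $Z$ there. So $f^*\cF$ is an extension of $\cO\tw{-1}$ by a line bundle of degree $\deg(f^*\omega_X)+1<0$.
\end{proof}

\begin{lemma}
\label{lNegative}
If $\cF$ is admissible, the following assertions hold.
\begin{enumerate}
\item Each prime divisor meets a negative curve.
\item The greatest common divisor of the degrees of the negative curves is $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The negative curves cover a dense open set, so a general deformation $f_0$ of a free curve meets it. Attach $n\gg0$ negative curves to $f_0$ at distinct points. The sections of $\cF$ on this comb are those of $(f_0^*\cF)\tw{-n}$, so there are none. Hence a gluing is negative.

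For (1), take $f_0$ with positive degree on the given divisor, and recall that free curves have non--negative degree on it.

For (2), the construction shows that the group generated by the degrees of the negative curves contains the degrees of all free curves. Any rational curve can be smoothed to a free one after attaching enough free curves: apply \cite[Theorem 27]{A--K} to the graph of its normalization in $X\times\p1$. Finally, rational curves generate the Chow group of $1$--cycles of $X$ by \cite{T--Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tRC}]
If $\cF$ is a rank two bundle with $\det\cF\cong\omega_X$, comparison with $\cO_X\oplus\omega_X$ via Riemann--Roch gives
$$
-\chi(\cF(h))=c_2(\cF)h+\chi(\cO_X(-h))-\chi(\cO_X(h)).
$$
Taking $\cF=\cE(-2h)$ proves \eqref{Congruence}.

Let $\cF$ be admissible, $C$ an embedded negative curve and $\cQ:=\cO_C\tw{-1}$. Then $\cQ$ is acyclic and $\cF^\vee\otimes\cQ$ is globally generated. So the general $s\colon\cF\to\cQ$ is surjective. In the notation of Section \ref{sElementary}, $\cK\otimes\cQ^\dagger$ is trivial, generated by $s$ via $\cF^\vee\otimes\cQ\cong\cF\otimes\cQ^\dagger$.

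Since $h^2(\cO_X)=0$, the space $\Ext^2(\cF,\cF)$ is dual to $H^1(S^2\cF)$. By \eqref{Gysin}, the value of $\varphi(s)$ on $\eta\in H^1(S^2\cF)$ is, up to sign, the pairing of $\eta\vert_C$ with $s^2\in H^0(S^2\cF^\vee\otimes\omega_C)$. The squares $s^2$ span this space, because $\cF^\vee\otimes\cQ$ is a globally generated bundle on $\p1$.

Lemmas \ref{lRestriction} and \ref{lNegative} now show that each $\eta\ne0$ pairs non--trivially with $\varphi(s)$ for some $(C,s)$, where $C$ can be chosen to miss any given curve. Likewise, a non--zero morphism from a line bundle to $\cF$ has non--zero composition with a general such $s$.

Put $\nu:=\min\{\mu_h(\cF),-h^3\}$. Only finitely many $\cL\in\Pic(X)$ with $\cL h^2\ge\nu$ admit a non--zero morphism to $\cF$. Indeed $\cF\subseteq\cO_X(nh)^{\oplus N}$ for some $n$ and $N$, and effective divisors of bounded degree form a bounded family. So we can choose finitely many pairs $(C_i,s_i)$, with the $C_i$ disjoint, such that:
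\begin{itemize}
\item the classes $\varphi(s_i)$ span $\Ext^2(\cF,\cF)$, even after omitting any one of them;
\item the kernel $\cF'$ of $\cF\to\bigoplus\cO_{C_i}\tw{-1}$ has $\Hom(\cL,\cF')=0$ whenever $\cL h^2\ge\nu$.
\end{itemize}
By the first property there is a linear relation among the $\varphi(s_i)$ with all coefficients non--zero. By Proposition \ref{pSmoothing}, $\cF'$ then deforms to a vector bundle $\cF_1$ with $\Ext^2(\cF_1,\cF_1)=0$.

By semicontinuity and the countability of $\Pic(X)$, the bundle $\cF_1$ is admissible and $\Hom(\cL,\cF_1)=0$ whenever $\cL h^2\ge\nu$. So $\cF_1$ is $\mu$--stable and $h^3(\cF_1(-h))=h^0(\cF_1(h))=0$. By Lemma \ref{lCriterion}, $\cF_1(2h)$ is an orientable instanton bundle, say with quantum number $k_1$.

Now transform $\cF_1$ in the same way along any disjoint union $C$ of embedded negative curves. Since $\Ext^2(\cF_1,\cF_1)=0$, Proposition \ref{pSmoothing} applies. It gives an admissible bundle $\cF_2$ with the same properties and quantum number $k_1+hC$. By Lemma \ref{lNegative}, $hC$ takes every sufficiently large value divisible by $m$.

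Put $\cE:=\cF_2(2h)$. Then $h^3(\cE\otimes\cE^\vee)=h^0(\cF_2\otimes\cF_2)=0$, by restriction to the negative curves. As $\cE$ is simple, the value of $h^1$ follows from $\chi(\cE\otimes\cE^\vee)=4+\frac12K_X(4c_2(\cE)-c_1(\cE)^2)$.
\end{proof}

\section{Instanton sheaves on normal varieties}
\label{sNormal}
We use repeatedly that a reflexive sheaf $\cF$ on a normal polarized variety of dimension at least two has $h^0(\cF(-nh))=h^1(\cF(-nh))=0$ for $n\gg0$.

\begin{proof}[Proof of Theorem \ref{tNormal}]
The condition is necessary by Lemma \ref{lCriterion}. Conversely, put $D':=D-2rh$ and let $a\gg0$.

Choose $r\ge3$ general sections of $\cO_X(rah)$. They have finitely many common zeros, all in the smooth locus. Adding a section of $\cO_X(rah-D')$ which does not vanish there, we get
$$
0\longrightarrow\cF_0\longrightarrow\cO_X(ah)^{\oplus r}\oplus\cO_X(D'+ah)\longrightarrow\cO_X((r+1)ah)\longrightarrow0.
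$$
The sheaf $\cF_0$ is locally isomorphic to $\cO_X^{\oplus r-1}\oplus\cO_X(D')$ and $c_1(\cF_0)=D'$. By Serre vanishing, $h^2(\cF_0)=h^3(\cF_0)=h^3(\cF_0(-h))=0$.

Let $S\in\vert nh\vert$ be general with $n\gg0$. Then $S$ is normal and $\cF_0\vert_S$ is reflexive. For $b\gg0$, a general morphism $\cO_S(-bh)^{\oplus r-1}\to\cF_0\vert_S$ splits locally at the singular points of $S$, and drops rank along a finite reduced set $Z$ of smooth points. Its cokernel is $\cI_Z\otimes\cM$, with $\cM$ reflexive of rank one.

For $c\gg0$ choose a smooth irreducible curve $C\in\vert\cO_S(ch)\vert$ containing $Z$ and missing the singular points. Put $\cQ_0:=\cM\vert_C(-Z)$. The kernel $\cF'$ of the surjection $\cF_0\to\cQ_0$ has a filtration with factors
$$
\cF_0(-nh),\qquad\cO_S(-bh)^{\oplus r-1},\qquad\cM(-ch).
$$
Hence $h^0(\cF'(h))=h^0(\cF')=h^1(\cF')=h^3(\cF')=0$. Moreover $H^2(\cF')$ is a quotient of $H^1(\cQ_0)$, of dimension $e:=\chi(\cF_0)-\chi(\cQ_0)$.

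Let $\cK:=\ker(\cF_0\vert_C\to\cQ_0)$. It contains $\cO_C(-bh)^{\oplus r-1}$ with quotient $\cO_Z$, so $\cK^\vee\supseteq\cO_C(bh-Z)^{\oplus r-1}$. For $\cL:=\cQ_0(bh-Z)$, Riemann--Roch gives
$$
e-h^1(\cL)=\chi(\cF_0)-h^0(\cL)+b\,hC-\deg(Z).
$$
For $c\gg0$ we have $h^0(\cL)\le h^0(S,\cM(bh))$, which does not depend on $c$. So we can assume $e>h^1(\cL)$.

Let $\Delta$ be a general effective divisor of degree $e$ on $C$ and put $\cQ_1:=\cQ_0(\Delta)$. Then $h^1(\cL(\Delta-x))=0$ for each $x\in\Delta$, whence
\begin{equation}
\label{Nonspecial}
h^1(\cK^\vee\otimes\cQ_1(-x))=0\qquad\text{for each }x\in\Delta.
\end{equation}
The composition $H^0(\cQ_1\vert_\Delta)\to H^1(\cQ_0)\to H^2(\cF')$ is bijective. Indeed, its transpose is the evaluation at $e$ general points of an $e$--dimensional subspace of $H^0(\omega_C\otimes\cQ_0^\vee)$. Therefore the morphism $\cF_0\to\cQ_1$ has the following properties:
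\begin{itemize}
\item $H^i(\cF_0)\to H^i(\cQ_1)$ is bijective for all $i$;
\item $H^0(\cF_0(h))\to H^0(\cQ_1(h))$ is injective.
\end{itemize}
By semicontinuity, both are preserved by small deformations of $\cQ_1$ and of the morphism.

The transpose $\cQ_1^\vee\subseteq\cF_0^\vee\vert_C$ has quotient $\cK^\vee\oplus\cO_\Delta$. By \eqref{Nonspecial}, the Quot scheme of $\cF_0^\vee\vert_C$ is smooth at this point, and it has a tangent vector whose component in $H^0(\cK^\vee\otimes\cQ_1)$ is non--zero at each $x\in\Delta$. Near $x$, a deformation in this direction has the form $(z+\varepsilon u_0,\varepsilon u_1,\dots,\varepsilon u_{r-1})$, where $z$ is a local parameter and some $u_i$ with $i>0$ is a unit. So the nearby points are subbundles.

We obtain a surjection $\cF_0\to\cQ$, with $\cQ\in\Pic(C)$, having the two properties above. Its kernel $\cF$ is torsion--free and acyclic, with $h^0(\cF(h))=0$ and $h^3(\cF(-h))=h^3(\cF_0(-h))=0$. By Lemma \ref{lCriterion}, $\cF(2h)$ is an instanton sheaf with first Chern class $D$. Its quantum number is $hC+\chi(\cF_0)-\chi(\cF_0(h))$, which tends to infinity with $c$.
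\end{proof}

\section{A variety without instanton sheaves of low rank}
\label{sExample}
The next result is \cite[Theorem 1.2]{OAI}; see also \cite{An2}. Since it is recent, we include a proof along the lines of the original one.

\begin{proposition}
\label{pLocal}
Let $S$ be a smooth surface, $\pi\colon S\to\p2$ a finite morphism of degree $N$, and $H$ the pull--back of a line. Put $\sigma:=K_S^2-8\chi(\cO_S)$ and $R:=\bigoplus_{t\ge0}H^0(\cO_S(tH))$.

If $\sigma>2N$, the completion $\widehat R$ at the vertex has no non--zero finitely generated maximal Cohen--Macaulay module.
\end{proposition}
\begin{proof}
Let $M$ be such a module. It is free over $A:=\bC[[x_0,x_1,x_2]]$. Let $Y$ be the blow--up of the closed point of $\Spec A$, and $\cI$ the ideal of the exceptional plane $\p2$. Base change of the total space of $\cO_S(-H)$ gives a regular scheme $Y'\supseteq S$. It is finite over $Y$, via a morphism extending $\pi$, and $Y'\setminus S$ is the punctured spectrum of $\widehat R$.

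Consider the reflexive sheaves $\cE$ on $Y'$ extending $M$ from $Y'\setminus S$. For each of them $\cE\vert_S$ is torsion--free. Put $q(\cE):=\ch_2(\pi_*\cE\vert_S)\in\frac12\bZ$.

We claim that $q(\cE)\ge0$. The sheaf $\cL:=\pi_*\cE$ agrees off $\p2$ with a trivial bundle $\cT$. Let $\cU_j$ be the image of $\cI^j\cL\cap\cT$ in $\cT\vert_{\p2}$, and put $\cG_j:=\cU_j/\cU_{j+1}$. The images of the sheaves $\cL\cap\cI^{-j}\cT$ filter $\cL\vert_{\p2}$ with factors $\cG_j(-j)$. Since $\sum\ch_2(\cG_j)=0$ and $c_1(\cU_j)\le0$, we get
$$
q(\cE)=\sum_j\Big(\frac{j^2}2\rk(\cG_j)-jc_1(\cG_j)\Big)\ge-\sum_jc_1(\cU_j)\ge0.
$$

Choose $\cE$ with $q(\cE)$ minimal. Let $0\to\cE_1\to\cE\vert_S\to\cE_2\to0$ be exact with $\cE_2$ torsion--free. The sheaf $\cE':=\ker(\cE\to\cE_2)$ is reflexive, and $\cE'\vert_S$ is an extension of $\cE_1$ by $\cE_2(H)$. The inequalities $q(\cE')\ge q(\cE)$ and $q(\cE'(S))\ge q(\cE)$ give $\mu(\pi_*\cE_2)\ge-\frac12$ and $\mu(\pi_*\cE_1)\le\frac12$ whenever these sheaves are non--zero. So each Harder--Narasimhan factor $\cF$ of $\cE\vert_S$ has $\vert\mu(\pi_*\cF)\vert\le\frac12$.

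Put $\rho:=\rk(\cF)$ and $\nu:=c_1(\cF)/\rho-(K_S+3H)/2$. Then $\nu H=N\mu(\pi_*\cF)$, so $\nu^2\le N/4$ by the Hodge index theorem. Riemann--Roch and the Bogomolov inequality $\Delta:=2\rho c_2(\cF)-(\rho-1)c_1(\cF)^2\ge0$ yield
$$
\ch_2(\pi_*\cF)=\rho\Big(\frac{\nu^2}2+\frac{N-\sigma}8\Big)-\frac{\Delta}{2\rho}\le\frac\rho8(2N-\sigma)<0.
$$
Summing over the factors contradicts $q(\cE)\ge0$.
\end{proof}

We need a variety with this singularity whose divisor class group has rank one. This is why we use a Galois covering.

\begin{construction}
\label{conExample}
Take a generic projection to $\p2$ of the plane embedded by $\cO_{\p2}(9)$. Its branch curve $B$ is irreducible of degree $216$ and geometric genus $253$, with $744$ cusps, $22008$ nodes and no other singularities. Its Galois closure $\pi\colon S\to\p2$ is a smooth surface, with group the symmetric group $\Sigma$ on $81$ letters (see \cite{Mi,M--T}). The inertia groups are generated by transpositions, and have order $2$, $4$, $6$ at the smooth points, nodes and cusps of $B$.

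With $N:=81!$ we get $K_S\equiv105H$ numerically, so $K_S^2=11025N$. The topological Euler number is
$$
c_2(S)=N\Big(2+253+\frac{22008}4-\frac{744}3\Big)=5509N.
$$
Hence $\sigma=(K_S^2-2c_2(S))/3=7N/3>2N$.

Let $V$ be the sum of four copies of the regular representation of $\Sigma$, and $v:=4N$. Put $J:=\Proj(R\otimes\Sym V)$, with $V$ in degree one. This is a normal variety of dimension $v+2$, with an ample $\Sigma$--linearized line bundle $\cO_J(1)$. The vertex $P:=\Proj(\Sym V)$ has codimension three, and along it $J$ is locally $\Spec R\times\mathbb A^{v-1}$. The complement $J\setminus P$ is an equivariant vector bundle over $S$. In particular $K_J$ is numerically $(105-v)$ times the class of $\cO_J(1)$.

The following closed subsets of $J$ have codimension at least four:
\begin{itemize}
\item the points with non--trivial stabilizer, since the eigenspaces in $V$ of a non--trivial element have codimension at least $v/2$;
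\item the common zeros of the four invariant elements of a basis of $V$ adapted to its isotypic decomposition;
\item the common zeros of the four elements of that basis which transform by the sign character.
\end{itemize}
Choose an even $n$ such that $\cO_J(n)$ descends to a very ample line bundle on $J/\Sigma$. Let $X\subseteq J/\Sigma$ be the intersection of $v-1$ general members of its linear system.

Then $X$ is a normal variety of dimension three which misses the images of the three subsets above. So its preimage $\widetilde X\subseteq J$ is \'etale over it, and $\cO_J(1)$ and the sign character descend to line bundles $\cO_X(h)$ and $\vartheta$ on $X$. The pair $(X,h)$ is polarized, $\vartheta^2\cong\cO_X$, and $h^0(\vartheta(h))>0$.

By the Bertini theorem, $\widetilde X$ is smooth off $P$, and its equations cut $P$ transversally in a finite non--empty set. At those points the completed local ring of $\widetilde X$ is $\widehat R$.
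\end{construction}

\begin{lemma}
\label{lClass}
The group $\Cl(X)$ is generated by $\cO_X(h)$ and $\vartheta$, and $K_X$ is numerically an odd multiple of $h$.
\end{lemma}
\begin{proof}
By \cite[Theorem 1]{R--S}, on a normal variety of dimension at least four, restriction to a general member of an ample base point free linear system is an isomorphism on class groups. Thus $\Cl(X)\cong\Cl(J/\Sigma)$. As $P$ and the points with non--trivial stabilizer have codimension at least two, the latter is the group of $\Sigma$--linearized line bundles on $S$.

Each such bundle has an invariant rational section, by Hilbert's Theorem 90. Since $B$ is irreducible, the group is generated by $H$ and by the reduced ramification divisor. The quotient of $S$ by the alternating group is the double plane branched along $B$. So the ramification divisor is cut out by a section of $\cO_S(108H)$ which transforms by the sign character. This proves the first assertion.

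By adjunction $K_X\equiv(105-v+(v-1)n)h$, and both $v$ and $n$ are even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tExample}]
Let $(X,h)$ be as in Construction \ref{conExample}. Lemmas \ref{lCriterion} and \ref{lClass} exclude all odd ranks.

Suppose that $\cE$ is an ordinary instanton sheaf of rank two, possibly with torsion, and put $\cG:=\cE(-2h)^{\vee\vee}$. The natural map $\cE(-2h)\to\cG$ has kernel supported in dimension at most two and cokernel supported in dimension at most one. So Definition \ref{dInstanton} gives
$$
h^2(\cG(th))=0\ \text{ for }t\ge0,\qquad h^3(\cG(th))=0\ \text{ for }t\ge-1.
$$

The first Chern class of the torsion of $\cE$ is effective. By Lemmas \ref{lCriterion} and \ref{lClass}, $\det\cG\cong\omega_X(-jh)\otimes\vartheta^\epsilon$ for some $j\ge0$ and $\epsilon\in\{0,1\}$. Since $\cG$ is reflexive of rank two,
$$
\cG^D:=\mathcal Hom(\cG,\omega_X)\cong\cG(jh)\otimes\vartheta^\epsilon.
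$$
We have $h^0(\cG^D(h))=h^3(\cG(-h))=0$. Both $\cO_X(h)$ and $\vartheta(h)$ are effective, so $h^0(\cG(jh))=h^0(\cG)=0$. Therefore $\chi(\cG)\le0$, and $\chi(\cG^D)=\chi(\cG(jh))\le0$ because $\vartheta$ is numerically trivial.

Let $\omega_X^\bullet$ be the dualizing complex. The sheaf $\cG$ has depth at least two at the closed points and is locally free off a finite set. By local duality, $R\mathcal Hom(\cG,\omega_X^\bullet)$ has only two cohomology sheaves. They are $\cG^D$ in degree $-3$ and, in degree $-2$, a sheaf of finite length $\lambda=\sum_x\dim H^2_x(\cG)$. Global duality gives $\chi(\cG)=\lambda-\chi(\cG^D)$, so $\lambda\le0$.

Thus $\lambda=0$ and $\cG$ is maximal Cohen--Macaulay at every point. At a singular point of $X$ this contradicts Proposition \ref{pLocal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An1} C. Anghel: \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}. arXiv:2609.02718.

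\bibitem{An2} C. Anghel: \emph{The recent counterexamples to the Eisenbud--Schreyer--Weyman Ulrich problem (2003) and to Hochster's small Cohen--Macaulay conjecture (1973): a survey, with a generalization to arbitrary dimension}. arXiv:2610.30027.

\bibitem{A--C} V. Antonelli, G. Casnati: \emph{Instanton sheaves on projective schemes}. arXiv:2205.04767.

\bibitem{A--M} V. Antonelli, F. Malaspina: \emph{$H$--instanton bundles on three-dimensional polarized projective varieties}. J. Algebra \textbf{598} (2022), 570--607.

\bibitem{A--K} C. Araujo, J. Koll\'ar: \emph{Rational curves on varieties}. In Higher dimensional varieties and rational points, Bolyai Soc. Math. Stud. 12, Springer (2003), 13--68.

\bibitem{Ar} E. Arrondo: \emph{A home--made Hartshorne--Serre correspondence}. Rev. Mat. Complut. \textbf{20} (2007), 423--443.

\bibitem{B--F} M.C. Brambilla, D. Faenzi: \emph{Vector bundles on Fano threefolds of genus $7$ and Brill--Noether loci}. Internat. J. Math. \textbf{25} (2014), 1450023.

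\bibitem{Ch} L. Chen: \emph{A local cohomology obstruction to small Cohen--Macaulay modules}. arXiv:2609.24142.

\bibitem{C--F} G. Comaschi, D. Faenzi: \emph{Higher-rank instanton sheaves on Fano threefolds}. arXiv:2504.13505.

\bibitem{Fae} D. Faenzi: \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}. Manuscripta Math. \textbf{144} (2014), 199--239.

\bibitem{Fal} G. Faltings: \emph{Stable $G$--bundles and projective connections}. J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem{G--J} O. Genc, M. Jardim: \emph{Instanton sheaves on ruled Fano $3$--folds of Picard rank $2$ and index $1$}. arXiv:2410.22005.

\bibitem{G--L} O. Genc, A.F. Lopez: \emph{On the existence of polarized varieties without weakly Ulrich bundles, ordinary instantons with bounded quantum number and supernatural bundles with bounded roots}. arXiv:2610.36231.

\bibitem{G--M} O. Genc, F. Malaspina: \emph{$H$--instanton bundles on three-dimensional smooth toric varieties with Picard number two}. arXiv:2602.07155.

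\bibitem{H--L} D. Huybrechts, M. Lehn: \emph{The geometry of moduli spaces of sheaves}. Second edition, Cambridge U.P. (2010).

\bibitem{J--M--T} M. Jardim, D. Markushevich, A.S. Tikhomirov: \emph{New divisors in the boundary of the instanton moduli space}. Mosc. Math. J. \textbf{18} (2018), 117--148.

\bibitem{Kol} J. Koll\'ar: \emph{Rational curves on algebraic varieties}. Springer (1996).

\bibitem{K--M--S} R.S. Kulkarni, Y. Mustopa, I. Shipman: \emph{Vector bundles whose restriction to a linear section is Ulrich}. Math. Z. \textbf{287} (2017), 1307--1326.

\bibitem{Lo} A.F. Lopez: \emph{On the existence of smooth varieties of any dimension carrying no Ulrich bundles for some very ample line bundle}. arXiv:2609.06678.

\bibitem{Mi} Y. Miyaoka: \emph{Algebraic surfaces with positive indices}. In Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser (1983), 281--301.

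\bibitem{M--T} B. Moishezon, M. Teicher: \emph{Simply-connected algebraic surfaces of positive index}. Invent. Math. \textbf{89} (1987), 601--643.

\bibitem{O--S--S} C. Okonek, M. Schneider, H. Spindler: \emph{Vector bundles on complex projective spaces}. Progr. Math. 3, Birkh\"auser (1980).

\bibitem{OAI} OpenAI: \emph{A complete local domain without a small Cohen--Macaulay module}. Preprint (2026), github.com/openai/math.

\bibitem{R--S} G.V. Ravindra, V. Srinivas: \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}. J. Algebraic Geom. \textbf{15} (2006), 563--590.

\bibitem{T--Z} Z. Tian, H.R. Zong: \emph{One-cycles on rationally connected varieties}. Compos. Math. \textbf{150} (2014), 396--408.

\end{thebibliography}
\end{document}
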